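\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{fullpage}

\renewcommand{\subsection}[1]{\paragraph{#1.}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}\rule{6pt}{6pt}\smallskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\high}{\operatorname{top}}

\title{The Cluster Quadtree: A Dynamic Data Structure \\
for Nearly Optimal Approximate Range Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a dynamic linear-space data structure, the cluster quadtree, for reporting the points of $\R^d$ that lie in a query ball, up to a prescribed relative error $\eps$. For any fixed $\delta>0$, a query with $k$ output points takes $O(\log n+\eps^{-\gamma-\delta}+k)$ time, where $\gamma=d/2-\sqrt{2d}+O(1)$, and an update takes $O(\log n+\eps^{-\delta})$ amortized time. The exponent for skip quadtrees and their successors is $d-1$. We prove that on a pointer machine our exponent is within an additive $1$ of optimal in every dimension. We also show that, if $\eps$ is supplied with the query, then for $d\ge4$ the space needed to achieve our query time is $\Theta(n\log\log n)$.
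\end{abstract}

\section{Introduction}
Range reporting asks us to store a set $S$ of $n$ points in $\R^d$ so that the points in a query region can be listed quickly. Exact queries are slow when space is limited, so it is common to tolerate errors near the boundary of the region. An \emph{approximate range query} $(v,r,\eps)$ must report every point of $S$ within distance $r$ of $v$, and no point at distance more than $(1+\eps)r$. With linear space, such a query can be answered in time logarithmic in $n$, plus a power of $1/\eps$, plus the number $k$ of points reported. Our subject is the best exponent in this power.

\subsection{Related Previous Work}
The most closely related results are the following.
\begin{itemize}
\item \emph{Balanced subdivisions}: BBD trees~\cite{am} and BAR trees~\cite{dgk} answer a query by examining about $\eps^{1-d}$ fat cells along its boundary. The skip quadtree of Eppstein, Goodrich, and Sun~\cite{egs} is a dynamic structure of this kind, with linear space, $O(\log n)$ update time, and $O(\eps^{1-d}\log n+k)$ query time. Later work, such as the quadtreap of Mount and Park~\cite{mp}, has the additive overhead $O(\log n+\eps^{1-d})$ in the dynamic setting. These structures accept $\eps$ at query time and also handle other convex ranges.

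\item \emph{Idempotent range searching}: Arya, Malamatos, and Mount~\cite{idem} show that the low-space query exponent for balls is $d/2\pm O(1)$ over idempotent semigroups and $d-O(1)$ over integral ones. Their upper bound stores one value for each of many overlapping subsets. Reporting would require listing these subsets, and the total length of the lists is not linear.

\item \emph{Approximate nearest neighbors}: for a prescribed $\eps$, linear space allows query time $O(\log n+\eps^{-(d-1)/2})$~\cite{avd}. Arya, da Fonseca, and Mount~\cite{afm} obtain space $O(nm)$ and time $O(\log n+1/(m\eps^{d/2}))$ over a wide range of $m$. These structures return one point. Their exponents come from Dudley's bound for convex approximation~\cite{dudley}.

\item \emph{Exact reporting}: halfspace queries take about $n^{1-1/\lfloor d/2\rfloor}+k$ time with near-linear space~\cite{mat-rep}, and disks in the plane admit dynamic structures with polylogarithmic overhead~\cite{chan}. The linear-space lower bounds for halfspaces of Afshani~\cite{afshani} and Afshani and Cheng~\cite{ac} have the form $n^{1-\Theta(1/\sqrt d)}$.
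\end{itemize}

\subsection{Our Results}
Define
\[
\gamma(D)=\max_{a=1,2,\dots}\ \frac12\Bigl(1-\frac1a\Bigr)(D+1-2a)=\frac D2-\sqrt{2D}+O(1),
\qquad \gamma^-(D)=\frac{\lfloor2\gamma(D)\rfloor}{2}.
\]
For a prescribed $\eps$ and any fixed $\delta>0$, the \emph{cluster quadtree} uses $O(n)$ space and answers queries in
\[
O\bigl(\log n+\eps^{-\gamma(d+1)-\delta}+k\bigr)
\]
time, with $O(\log n+\eps^{-\delta})$ amortized update time (Theorem~\ref{main}). It is deterministic, and the hidden constants do not depend on $\eps$. The exponent is less than half of the previous one, and is below even the Dudley exponent $(d-1)/2$.

The term $\sqrt{2d}$ is not an artifact of the analysis. Every linear-space pointer-machine structure has exponent at least $\gamma^-(d)$ (Theorem~\ref{lower}), and $\gamma(d+1)-\gamma^-(d)<1$. In dimension four we prove a slightly better lower bound, which is tight.
\begin{center}
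\begin{tabular}{l|cccccccc}
dimension $d$ & 2&3&4&5&7&11&17&31\\ \hline
previous exponent &1&2&3&4&6&10&16&30\\
our exponent (up to $\delta$) &0&1/4&1/2&3/4&5/4&7/3&13/3&75/8\\
our lower bound &0&0&1/2&1/2&1&2&4&9
\end{tabular}
\end{center}
For halfspace queries with absolute error $\eps$ in the unit cube, the model of~\cite{fm}, our upper and lower exponents are $\gamma(d)$ and $\gamma^-(d)$. They coincide in infinitely many dimensions; for instance, both equal $(a-1)^2$ when $d=2a^2-1$. The same construction raises the linear-space lower bound for \emph{exact} halfspace reporting to $\Omega(n^{1-1/\lfloor(d+1)/3\rfloor})$.

Unlike the skip quadtree, our structure needs $\eps$ in advance. This cannot be avoided. If $\eps$ arrives with the query, then our query time is attainable with $O(n\log\log n)$ space, and every exponent below $d-3$ requires that much (Theorem~\ref{online}).

We do not close the remaining gap in the exponent, and we do not know whether the term $\eps^{-\delta}$ in the update time is necessary. Our constants, which depend on $d$ and $\delta$, are very large.

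\section{Preliminaries}

\subsection{Notational Conventions}
The dimensions $d,D\ge2$ and the parameter $\delta>0$ are constants, and $0<\eps\le1/2$. We say ``square'' for a dyadic cube of any dimension, and assume that $S$ lies in a fixed root square.

In this section and the next, $X$ is a finite set and $V$ is a vector space of real functions on $X$ that contains the constants and has dimension at most $N=D+1$. The example to keep in mind is the space of affine functions on a set $X\subset\R^D$. Inequalities between functions are pointwise. For a positive function $u$, let
\[
\|f\|_u=\max_{x\in X}|f(x)|/u(x).
\]
Positive functions $z,z'$ are \emph{close} if $z\le2z'$ and $z'\le2z$. A family is \emph{separated} if no two of its members are close. Closeness is a form of the Hilbert metric, whose balls are essentially Macbeath regions~\cite{abm}.

\subsection{The Computational Model}
As in~\cite{egs}, arithmetic takes constant time, and so does finding the square of a given size that contains a point, or the smallest square that contains two points. (See~\cite{realram} for the role of this assumption.) Our structures are traversed by following pointers, so the lower bounds of Section~\ref{sec-lower} apply to them.

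We use two standard theorems. First, for $m$ points in $\R^D$, a partition tree of size $O(m)$ can be built in $O(m\log m)$ time and reports the points in a halfspace in $O(m^{1-1/D}\log^{O(1)}m+k)$ time~\cite{mat-part}. Second, for a set system of bounded VC-dimension and any $\eta>0$, there is a constant $K$ such that every probability distribution has an \emph{$\eta$-approximation} of size $K$. This is a $K$-tuple of elements in which the frequency of each set is within $\eta$ of its probability~\cite{vc}.

\subsection{The Compressed Quadtree}
The nodes of the compressed quadtree $Q$ of $S$ are the root square, the squares with at least two nonempty quarters, and the points of $S$. It has size $O(n)$, and an update changes $O(1)$ nodes and edges. For a nonempty square $p$, let $\high(p)$ be the highest node of $Q$ contained in $p$. Its subtree lists $S\cap p$ in $O(|S\cap p|)$ time. We keep the nodes in a balanced search tree in depth-first order, as in~\cite{bet}. An update of $Q$ then takes $O(\log n)$ time, as does finding $\high(p)$, which is the first node at or after $p$ in this order.

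\subsection{Envelopes and Packings}
The first lemma is the familiar argument for barycentric spanners~\cite{ak}.

\begin{lemma}\label{envelope}
Let $F$ be a finite nonempty set of nonnegative functions spanning a space of dimension at most $N$. Some at most $N$ members of $F$ have a sum $z$ such that $y\le z$ for all $y\in F$.
\end{lemma}
\begin{proof}
Choose from $F$ a basis of its span with the largest absolute determinant. By Cramer's rule, every $y\in F$ has coefficients at most $1$ in this basis.
\end{proof}

We call $z$ an \emph{envelope} of $F$. Note that $z\le N\max_{y\in F}y$.

\begin{lemma}\label{crude}
A separated family in $V$ whose members satisfy $u\le z\le Tu$, for a positive function $u$, has at most $(2T+1)^N$ members.
\end{lemma}
\begin{proof}
If $\|z-z'\|_u\le1$, then $z$ and $z'$ are close. So the balls of radius $1/2$ about the members are disjoint, and they lie in a ball of radius $T+1/2$.
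\end{proof}

The next lemma is much sharper. Its case $\rho=0$ is a version of the packing bound for Macbeath regions~\cite{afm2}, and we use the same device of Dudley~\cite{dudley} to prove it.

\begin{lemma}\label{fat}
Let $T\ge2$ and $\lambda\ge1$, let $u$ be a positive function, and let $Z\subset V$ be separated, with $u/T\le z\le u$ for all $z\in Z$. Suppose that for each $z\in Z$ there is a $\rho$-dimensional subspace $W_z\subseteq V$ on which $\|f\|_z\le\lambda\|f\|_u$. Then
\[
|Z|=O\bigl(\lambda^N\,T^{\max(0,N-1-\rho)/2}\log T\bigr).
\]
\end{lemma}
\begin{proof}
By John's theorem, $V$ has Euclidean coordinates in which $\|f\|_u\le|f|\le\sqrt N\|f\|_u$. For each $z$, take the $\rho$ coordinates that give the largest minor of a basis of $W_z$. By Cramer's rule, $W_z$ is the graph of a linear map of norm $O(1)$ over these coordinates. Hence, for a small constant $c>0$, there is an $f\in W_z$ with $|f|\le1/(2\lambda)$ such that these coordinates of $\tilde z=z+f$ are multiples of $c/\lambda$. We have $z/2\le\tilde z\le3z/2$, and the points $\tilde z$ lie in $O(\lambda^N)$ flats of dimension $e\le N-\rho$.

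Fix one flat. We sort its points $\tilde z$ into $O(T^{\max(0,e-1)/2}\log T)$ buckets so that, within a bucket, any two are within a constant factor of each other as functions on $X$. Lemma~\ref{crude} then shows that each bucket accounts for $O(1)$ members of $Z$. The case $e=0$ is trivial, so let $e\ge1$.

Let $\Gamma$ be the convex hull of these points; it has diameter $O(1)$. For each of the points $v$, consider the linear functionals $f\mapsto f(x)/v(x)$, for $x\in X$. They are positive on $\Gamma$, equal $1$ at $v$, and are $2T$-Lipschitz. Let $g_v$ be an envelope of them on $\Gamma$. Then
\[
g_v(v)\le N,\qquad\text{and}\qquad v'\le g_v(v')\,v\quad\text{for all }v'\in\Gamma.
\]
The gradient of $g_v$ within the flat has some length $G_v\le2NT$. The points with $G_v\le4N$ have $g_v=O(1)$ on $\Gamma$, and form one bucket.

Group the other points by the power of two $\sigma$ with $1/(2\sigma)<G_v\le1/\sigma$, and let $n_v$ be the unit vector along the gradient. There are $O(\log T)$ groups. Since $g_v\ge0$ on $\Gamma$,
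\begin{equation}\label{support}
\langle n_v,v'-v\rangle\ge-2N\sigma\qquad\text{for all }v'\in\Gamma.
\end{equation}
So the distance from $v-n_v$ to $\Gamma$ is between $1-2N\sigma$ and $1$. That is, $v-n_v$ lies within $2N\sigma$ of the boundary of the unit neighborhood of $\Gamma$. As this is a convex surface of bounded diameter, all these points are covered by $O(\sigma^{-(e-1)/2})$ balls of radius $\sqrt\sigma$. We make one bucket for each ball. For $v,v'$ in the same bucket,
\[
4\sigma\ge|(v-n_v)-(v'-n_{v'})|^2\ge2\langle n_v,v'-v\rangle+2\langle n_{v'},v-v'\rangle .
\]
Applying (\ref{support}) to the last term gives $\langle n_v,v'-v\rangle\le(2N+2)\sigma$. Thus $g_v(v')\le3N+2$, and $v'\le(3N+2)v$.
\end{proof}

\section{The Cluster Cover}\label{sec-cover}
The hard queries for our structure will be halfspaces that graze the convex hull of the data. In this section we construct overlapping clusters of points so that each point lies in $O(1)$ clusters, and the points near any grazing hyperplane are covered by a few clusters that are all near that hyperplane. We write $\gamma=\gamma(D)=\max_a(1-1/a)(N-2a)/2$.

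The formula for $\gamma$ expresses a tradeoff. If the hyperplanes through a cluster span about $2a$ dimensions, then Lemma~\ref{fat} limits the number of such clusters, which gives the factor $(N-2a)/2$. On the other hand, $a$ typical hyperplanes then determine the cluster, which gives the factor $1-1/a$. The value of $a$ may change from one scale to the next.

\subsection{Spread Systems}
A \emph{weighting} $\mu$ assigns nonnegative weights to finitely many functions in $V$, and $|\mu|$ is its total weight. It is \emph{$(\eta,\kappa)$-spread below $z$} if it is supported on functions with $1\le y\le z$ and, for every $x\in X$, the functions with $y(x)<\kappa z(x)$ have total weight at most $\eta|\mu|$.

An \emph{$(\eta,\kappa)$-system of height $H$} consists of a separated family $Z\subset V$ with $1\le z\le H$, a weighting $\nu$ with $|\nu|\le1$, and for each $z\in Z$ a weighting $\mu_z\le\nu$ that is $(\eta,\kappa)$-spread below $z$. Its \emph{mass} is $\sum_z|\mu_z|$.

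Given a parameter $\lambda>1$, let $\rank(z,t)$ be the largest dimension of a subspace of $V$ on which $\|f\|_z\le\lambda\|f\|_{z+t}$. The rank is nonincreasing in $t$. Put $\eta_0=8^{-N}/4$. The following is a robust form of Radon's theorem.

\begin{lemma}\label{radon}
Suppose that $\rank(z,\tau)\le2a$, where $1\le a\le N$, and that $\kappa\sqrt\lambda\ge2(4N+1)$. Let $\mu$ be a probability distribution that is $(\eta_0,\kappa)$-spread below $z$. With probability at least $2\eta_0$, the sum $u$ of $a$ independent samples from $\mu$ satisfies $z\le\lambda u+\tau$.
\end{lemma}
\begin{proof}
Take $2a+1$ samples $y_i$. Either they are linearly dependent, or their span contains an $f$ with $\|f\|_z>\lambda\|f\|_{z+\tau}$. In both cases there is a combination $f=\sum c_iy_i$ with $\max|c_i|=1$ and
\[
|f(x)|\le(2a+1)(z(x)+\tau)/\lambda\qquad\text{for all }x.
\]
After negating $f$ if necessary, at most $a$ coefficients are positive. We claim that for some index $j$ and some set $I$ of $a$ other indices,
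\begin{equation}\label{dominate}
y_j\le\sqrt\lambda\sum_{i\in I}y_i+\frac{4a+1}{\sqrt\lambda}(z+\tau).
\end{equation}
If some $c_j\le-\lambda^{-1/2}$, let $I$ include the indices of all positive coefficients and use $|c_j|y_j\le\sum_{i\in I}y_i-f$. Otherwise some $c_j=1$, and $y_j\le f+2a\lambda^{-1/2}z$, so any $I$ will do.

There are $(2a+1)\binom{2a}a\le8^a$ choices of $(j,I)$. By symmetry, a fixed choice satisfies (\ref{dominate}) with probability at least $4\eta_0$. So, with probability at least $2\eta_0$, the samples indexed by $I$ are such that (\ref{dominate}) has conditional probability at least $2\eta_0$. Let $u$ be the sum of such samples, and let $x\in X$. As $\mu$ is spread, some $y_j$ satisfies both (\ref{dominate}) and $y_j(x)\ge\kappa z(x)$. Therefore $\kappa z(x)\le\sqrt\lambda\,u(x)+\kappa(z(x)+\tau)/2$, which gives $z(x)\le\lambda u(x)+\tau$.
\end{proof}

\begin{lemma}\label{mass}
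There are $\eta,\theta>0$, depending only on $N$ and $\delta$, such that for all sufficiently large $R$, every $(\eta,R^{-\theta})$-system of height $R$ has mass at most $R^{\gamma+\delta}$.
\end{lemma}
\begin{proof}
Let $\alpha=\min(\delta,1)/(5N)$ and $t_i=R^{\alpha^{N+2-i}}$ for $0\le i\le N+1$. Thus $t_i=t_{i+1}^\alpha$ and $t_{N+1}=R^\alpha$. Define ranks using $\lambda=t_0$.

Consider an $(\eta',\kappa)$-system of height $H\ge R^\alpha$, with $\eta'\le\eta_0/4$ and $\kappa\ge\lambda^{-1/3}$. We will turn it into a $(2\eta',\kappa/4)$-system of height $4H/t$, where $t$ is one of the $t_i$, while dividing its mass by $O(q)$, where $q=t^{\gamma+3N\alpha}$.

\emph{Choosing a scale.} For each $z$, the $N+2$ numbers $\rank(z,t_i)$ are nonincreasing and lie in $\{0,\dots,N\}$, so two consecutive ones are equal. Discarding members of $Z$, and losing a factor of at most $(N+1)^2$ in mass, we may assume that
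\[
\rank(z,\tau)=\rank(z,t)=\rho\qquad\text{for all }z\in Z,
\]
where $\tau=t_i$ and $t=t_{i+1}$ for a common $i$. Let $a=\max(1,\lceil\rho/2\rceil)$.

\emph{Forming groups.} Choose a maximal separated subfamily of $\{z+t:z\in Z\}$, and assign each $z$ to a member $p$ of it that is close to $z+t$. Fix $p$, and let $m$ be the size of its group. Each $z$ in the group satisfies $z+t\le2p\le4(z+t)\le8tz$. So Lemma~\ref{fat} applies with parameters $2p$, $8t$, and $4\lambda$. Since either $a=1$ or $\rho\ge2a-1$, it gives
\[
m^{1-1/a}=O(\lambda^Nt^\gamma\log t).
\]

\emph{Counting tuples.} This step follows K\H{o}v\'ari, S\'os, and Tur\'an~\cite{kst}. Suppose that, for the members $z$ of the group, we are given weightings $\mu'_z\le\nu$ that are supported on a common set $Y'$ and are $(\eta_0,\kappa)$-spread below $z$. Call an $a$-tuple from $Y'$ with sum $u$ \emph{good} for $z$ if $u\le az$ and $z\le\lambda u+\tau$. Since $u\ge1$ and $\lambda\le\tau$, this implies $u/a\le z\le2\tau u$. By Lemma~\ref{crude}, a tuple is good for $O(\tau^N)$ functions $z$. By Lemma~\ref{radon},
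\[
2\eta_0\sum_z|\mu'_z|^a\ \le\ \sum_z\ \sum_{\text{good }(y_1,\dots,y_a)}\ \prod_{l=1}^a\nu(y_l)\ \le\ O(\tau^N)\,\nu(Y')^a .
\]
H\"older's inequality and $\lambda\le\tau=t^\alpha$ now give, for large $R$,
\begin{equation}\label{kst}
\sum_z|\mu'_z|\le O(m^{1-1/a}\tau^N)\,\nu(Y')\le\frac q4\,\nu(Y').
\end{equation}

\emph{Merging a group.} Let $\mu$ be the sum of the $\mu_z$ over the group, and let $Y'=\{y:\mu(y)>q\nu(y)\}$. We claim that $\mu(Y')\le|\mu|/2$. If not, the members $z$ with $\mu_z(Y')\ge|\mu_z|/4$ contribute more than half of $\mu(Y')$. Their weightings, restricted to $Y'$, are $(4\eta',\kappa)$-spread. Then (\ref{kst}) gives $\mu(Y')/2<q\nu(Y')/4\le\mu(Y')/4$, a contradiction.

Delete $Y'$ from the support of $\mu$ and divide the remaining weights by $q$. The result is at most $\nu$, and has total weight at least $|\mu|/(2q)$. Transport it, and also $\nu$, by the map $y\mapsto y'=(y+t)/t$, and attach it to the function $z'=2p/t$. If $y$ is in the support of $\mu_z$, then $1\le y'\le z'$, and $y(x)\ge\kappa z(x)$ implies $y'(x)\ge\kappa z'(x)/4$. So the new weighting is $(2\eta',\kappa/4)$-spread below $z'$. The functions $z'$ of the different groups are separated and at most $4H/t$, as required.

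\emph{Iterating.} Each step divides the height by at least $\lambda/4\ge\sqrt\lambda$, so it falls below $R^\alpha$ within $L=\lceil2\alpha^{-N-2}\rceil$ steps. Take $\eta=2^{-L-2}\eta_0$ and $\theta=\alpha^{N+2}/4$. For large $R$, the conditions on $\eta'$ and $\kappa$ then hold at every step. The final mass is at most the number of functions $z$ in the final system, which is $O(R^{N\alpha})$ by Lemma~\ref{crude}. The product of the values of $t$ used is at most $4^LR$. So the original mass is $O(R^{\gamma+4N\alpha})$, and $4N\alpha<\delta$.
\end{proof}

\subsection{Construction of the Cover}
Let $Y\subset V$ be a finite set of functions with $1\le y\le R$, where $R$ is large. Call $x\in X$ and $y\in Y$ \emph{incident} if $y(x)\le5$. We now convert the averaged bound of Lemma~\ref{mass} into a guarantee for every $x$ and every $y$. A greedy cover would put a point in logarithmically many clusters. We avoid this with linear programming and VC-dimension, in the spirit of~\cite{bg}.

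\begin{theorem}\label{cover}
There is a family of subsets of $X$, called clusters, such that each $x\in X$ is in $O(1)$ clusters and the following holds. Each $y\in Y$ can select $O(R^{\gamma+\delta})$ clusters that cover all points incident to $y$, with $y=O(1)$ on every selected cluster. The clusters and selections can be computed in time polynomial in $|X|+|Y|+R$. The constants, and the degree of the polynomial, depend only on $N$ and $\delta$.
\end{theorem}
\begin{proof}
Take $\eta,\theta$ from Lemma~\ref{mass} and let $\kappa=R^{-\theta}$. Let $K$ be the size of an $(\eta/4)$-approximation for VC-dimension $N+1$. Write $\vol(z)$ for the volume of $\{f\in V:\|f\|_z\le1\}$, scaled so that $\vol(1)=1$.

A \emph{block} is a triple $(A,F,z)$ with $A\subseteq X$, $\emptyset\ne F\subseteq Y$, and $z\in V$, where $y\le z$ for all $y\in F$. We work in rounds $i=0,1,\dots$, and the clusters are the sets $A$ of the blocks of all rounds. The blocks of round $i$ have the following properties, with constants that may depend on $i$.
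\begin{enumerate}
\item In each block, $z=O(R)$ on $X$, $z=O(1)$ on $A$, and $\vol(z)=O(\kappa^iR^N)$.
\item Each $x$ lies in the sets $A$ of $O(1)$ blocks.
\item If $x$ and $y$ are incident and $y$ has not yet selected a cluster containing $x$, then $x\in A$ and $y\in F$ for some block.
\end{enumerate}
Since $z\ge1$ implies $\vol(z)\ge1$, there are no blocks in round $\lceil N/\theta\rceil+1$ when $R$ is large. So it suffices to maintain these properties while each $y$ selects $O(R^{\gamma+\delta})$ blocks per round, all with $y\in F$. For round $0$, each $x$ that has incident functions contributes the block $(\{x\},F,z)$, where $F$ is the set of these functions and $z$ is an envelope of $F$.

\emph{Merging.} At the start of a round, choose a maximal separated subfamily of the functions $z$, and assign each block to a member $z_0$ close to its own function. Merge the blocks assigned to $z_0$ by taking the unions of their sets $A$ and $F$ and using the function $2z_0$. This preserves the three properties. The functions are now separated, and we use them as names for the blocks.

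\emph{Selecting.} In a block, say that $y\in F$ is \emph{low} at $x\in X$ if $y(x)<\kappa z(x)$. A $K$-tuple from $F$, with repetitions allowed, is \emph{balanced} if at most $\eta K$ of its entries are low at any one $x$. Minimize $\omega$ over $\omega\ge0$ and $\xi(z,y)\ge0$, subject to
\begin{align*}
\textstyle\sum_{l=1}^K\xi(z,y_l)&\ge1&&\text{for each block $z$ and each of its balanced tuples,}\\
\textstyle\sum_z\xi(z,y)&\le\omega&&\text{for each }y\in Y.
\end{align*}
A solution of the dual program consists of nonnegative weights on the balanced tuples of all the blocks, and a weighting $\nu$ of $Y$ with $|\nu|\le1$. Let $\mu_z(y)$ be the total weight of the tuples of block $z$ that contain $y$, counted with multiplicity. The dual constraints say that $\mu_z\le\nu$, and the dual objective is the total weight of the tuples. Each $\mu_z$ is $(\eta,\kappa)$-spread below $z$, because the tuples are balanced. So an optimal dual solution is an $(\eta,\kappa)$-system of height $O(R)$ and mass $K\omega$. Lemma~\ref{mass} gives $K\omega=O(R^{\gamma+\delta})$.

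Let $y\in F$ select block $z$ if $\xi(z,y)\ge1/K$. Each $y$ selects at most $K\omega$ blocks. In any block, the set $F'\subseteq F$ of functions that did not select it contains no balanced tuple.

\emph{Splitting.} Suppose that $F'\ne\emptyset$. The functions low at a given $x$ form a halfspace of $V$, so these sets have VC-dimension at most $N+1$. For any distribution on $F'$, an $(\eta/4)$-approximation is not balanced, so there is an $x$ at which a random function is low with probability at least $3\eta/4$. By the minimax theorem, there is a distribution on $X$ under which every $y\in F'$ is low with probability at least $3\eta/4$. The sets $\{x:(y-\kappa z)(x)<0\}$ have VC-dimension at most $N$. An $(\eta/4)$-approximation of this distribution therefore gives points $x_1,\dots,x_K$ such that every $y\in F'$ is low at one of them. We find such points by exhaustive search.

Let $F_l$ consist of the members of $F'$ that are low at $x_l$. For each nonempty $F_l$, with envelope $z_l$, we pass the block $(A,F_l,z_l)$ to the next round. We have $z_l\le Nz$ and $z_l(x_l)\le\kappa Nz(x_l)$. So the unit ball of $\|\cdot\|_{z_l}$ lies in a central slab of relative width $\kappa$ in the unit ball of $\|\cdot\|_{Nz}$. Such a slab holds at most an $N\kappa$ fraction of the volume of a symmetric convex body, because the central section is the largest of the parallel sections. Hence $\vol(z_l)\le N^{N+1}\kappa\vol(z)$, and all three properties are maintained.

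There are $O(|X|)$ blocks and $K$ is a constant, so each step takes polynomial time.
\end{proof}

\section{The Cluster Tree}\label{sec-tree}
We next solve a bounded version of our problem. We are given $\Lambda\ge2$ and a region $U\subseteq\R^D$, and must maintain a set of at most $\Lambda^b$ points of $U$, where $b$ is a constant. A query is an affine function $f$ with $|f|\le\Lambda$ on $U$. It must report all points with $f\le0$ and none with $f>1$. We may assume that $\Lambda$ is large, since otherwise a list suffices.

\subsection{Cluster Tree Definition}
Let $R=\lceil\Lambda^{1/L}\rceil$, where $L$ is a large constant to be chosen last. In this section, $c$ and the exponents in $R^{O(1)}$ depend on $D$ and $\delta$ but not on $L$. Each node of the tree has a \emph{level}, which is $0$ for the root. A node is a leaf, storing a list of points, if it has level $L+1$ or is built for at most $R^c$ points. Any other node, built for a set $P$ of $m$ points, is organized as follows.

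First we choose coordinates, as in~\cite{bh}. Take any $p_0\in P$, and let $p_i$ be the point of $P$ farthest from the flat through $p_0,\dots,p_{i-1}$, until $p_0,\dots,p_e$ span $P$. By back-substitution, each $p-p_0$ with $p\in P$ has coefficients of absolute value at most $2^D$ in the basis $p_i-p_0$. We scale these coordinates so that $P\subseteq[-1,1]^e$. If an affine function $f$ has $|f|\le H$ on $P$, then the absolute values of its coefficients sum to at most $C_0H$, where $C_0=1+D2^{D+1}$.

Divide $[-1,1]^e$ into $R^e$ equal boxes. A box is \emph{heavy} if it holds at least $m/R^{D+1}$ points. Let $X$ be the set of centers of the heavy boxes. Consider the $R^{O(1)}$ affine functions $\tilde g$ whose coefficients are multiples of $1/((D+1)R)$ and have absolute values summing to at most $1$. Let $Y$ consist of those functions $y=R\tilde g+3$ that are at least $1$ on $X$. We apply Theorem~\ref{cover} to $X$ and $Y$, with $R+3$ in place of $R$. The node has
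\begin{itemize}
\item a table of the clusters selected by each $y\in Y$, and a partition tree for $P$;
\item a \emph{cluster child} for each cluster, whose level is one greater, holding the points in the boxes of that cluster;
\item a \emph{remainder child}, of the same level, holding the at most $m/R$ points in the other boxes.
\end{itemize}
We choose $c$ so that the cover and the table can be computed in $O(R^c)$ time.

\subsection{Search, Insertion, and Deletion in a Cluster Tree}
An inserted point is passed from the root through remainder children to a leaf. A deleted point is removed from every leaf that holds it, and marked as dead in the other nodes that hold it; we keep links between the copies of a point. An internal node built for $m$ points is rebuilt, with its subtree, as soon as it has received $m/(2R^{D+1})$ updates. A leaf of level at most $L$ is rebuilt when it exceeds $R^c$ points.

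\begin{lemma}\label{size}
The tree has constant depth and linear size, and each point is held by $O(1)$ nodes. An update takes $R^{O(1)}$ amortized time.
\end{lemma}
\begin{proof}
If a node was built for $m$ points, then its cluster children always hold at most $m$ points, and its remainder child at most $2m/R$. A path from the root therefore has at most $L+1$ cluster steps and $O(bL)$ remainder steps. Each point passes to $O(1)$ children of a node, so it is in $O(1)$ nodes altogether. An internal node takes $O(m)$ space, since $m>R^c$, and always has at least $m/2$ live points. A subtree on $m$ points is built in $O(m\log m)$ time, and $\log m=O(\log R)$. Charging each rebuilding to the updates that caused it gives the update bound.
\end{proof}

Let $H_\ell=\Lambda(C_1/R)^\ell$, for a constant $C_1$ fixed below. The search maintains the following invariant: when it visits a node of level $\ell$, we have $|f|\le H_\ell$ on all points that the node has held since it was created. This is true at level $0$ by assumption, and nodes of other levels receive no insertions.

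At a leaf we report the points with $f\le1$. At an internal node of level $\ell$, let $g=f/(C_0H_\ell)$. Round the coefficients of $g$ toward zero to obtain one of the functions $\tilde g$, and put $y=R\tilde g+3$. Rounding, and moving from a point to the center of its box, each change $g$ by at most $1/R$. So, if $p\in P$ lies in the box with center $x$, then
\begin{equation}\label{round}
|Rg(p)+3-y(x)|\le2 .
\end{equation}
If $y(x)<1$ for some $x\in X$, we call the query \emph{deep} at this node, and use the partition tree to report the live points of $P$ with $f\le0$. Otherwise $y\in Y$, and we visit the cluster children selected by $y$. In both cases we also visit the remainder child. Repeated outputs are suppressed by marking points.

\begin{theorem}\label{tree}
For any fixed $\delta>0$, the bounded problem can be solved in linear space, with query time $O(\Lambda^{\gamma(D)+\delta}+k)$ and amortized update time $O(\Lambda^\delta)$.
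\end{theorem}
\begin{proof}
Consider a query that is not deep at a node. By (\ref{round}), a point with $f\le0$ in a heavy box has $y(x)\le5$ at the center of that box, so it is in a selected cluster. On a selected cluster $1\le y=O(1)$, so (\ref{round}) gives $|f|\le C_1H_\ell/R$ on its points, for a suitable $C_1$. This proves the invariant and the correctness of the search.

We claim that each visited node takes $R^{O(1)}$ time, plus time proportional to the number of points it reports. This is clear for a small leaf, and for an internal node where the query is not deep. At level $L+1$ we have $H_{L+1}\le1$, so all points are reported. If the query is deep, then by (\ref{round}) an entire heavy box has $f<0$. The node thus reports some $k'\ge m/(2R^{D+1})$ live points, and meets at most $k'$ dead ones. The partition tree takes $O(m^{1-1/(2D)}+k')$ time. The first term is at most $k'$ unless $m\le(2R^{D+1})^{2D}$, which proves the claim.

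By Lemma~\ref{size}, the output terms sum to $O(k)$, and the number of visited nodes is $O(R^{(\gamma(D)+\delta)(L+1)})$. Carrying out the construction with $\delta/2$ in place of $\delta$, and then choosing $L$ large enough, gives both time bounds.
\end{proof}

\section{Approximate Range Queries}
It remains to reduce a ball of arbitrary position and radius to a constant number of bounded problems, using only linear space in total.

\subsection{Cluster Quadtree Definition}
Let $B=2^{\lceil\delta\log_2(1/\eps)\rceil}$, and let $h$ be the least integer with $B^{h-1}\ge8\sqrt d/\eps$. Then $h=O(1)$. A \emph{cell} is a square whose side length is an integer power of $B$. The \emph{items} of a cell of side $s$ are its nonempty subcells of side $s/B^h$.

The cluster quadtree consists of the compressed quadtree $Q$, together with a cluster tree for each cell that has at least two items. In this tree, an item $p$ with center $x$ is represented by the point $(x,|x|^2)\in\R^{d+1}$ and carries a pointer to $\high(p)$. The region $U$ is the image of the cell under the same lifting, and $\Lambda=\Theta(B^2/\eps)$. A cell has at most $B^{hd}=\Lambda^{O(1)}$ items, as Theorem~\ref{tree} requires. The stored cells and items are also kept in balanced search trees.

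\begin{lemma}\label{items}
The cluster quadtree uses $O(n)$ space. An update to $S$ takes $O(\log n)$ time, plus $O(1)$ updates to cluster trees.
\end{lemma}
\begin{proof}
Let $n_i$ be the number of nonempty cells of side $B^{-i}$. If each nonempty cell contributes one less than its number of items, the total is $\sum_i(n_{i+h}-n_i)\le hn$. So there are at most $2hn$ stored items.

When a point is inserted, a previously nonempty cell gains an item exactly when the point's subcell, smaller by a factor of $B^h$, was empty. These are the $h$ smallest cells that contain the new point and some other point, and we identify them from the new point's parent in $Q$. A cell that reaches two items gets a new cluster tree. Deletion is symmetric.

If $p$ is a stored item, its cell has two items and so contains the parent of $\high(p)$. Thus $p$ is smaller than this parent by a factor of at most $B^h$. Each edge of $Q$ therefore accounts for at most $h$ stored items, and we can look these up to repair their pointers when the edge changes.
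\end{proof}

\subsection{Query Algorithm and Analysis}
Given $(v,r)$, choose the power $s$ of $B$ with $2r\le s<2Br$. The query ball meets at most $2^d$ cells of side $s$, and their items have diameter at most $\eps r/4$. Let
\[
f(x)=\frac{|x-v|^2-(1+\eps/4)^2r^2}{\eps r^2}.
\]
This is an affine function of the lifted point, and $|f|=O(B^2/\eps)$ on these cells. An item that meets the ball has $f\le0$ at its center. An item with $f\le1$ at its center has that center within $(1+3\eps/4)r$ of $v$, so all of it is within $(1+\eps)r$ of $v$.

For each of the cells, we query its cluster tree with $f$ and list the points of each reported item $p$ from $\high(p)$. A cell with no cluster tree has at most one item, which we find in $Q$ and test directly. Items are nonempty, so at most $k$ are reported. Since $\Lambda=O(\eps^{-1-2\delta})$, Theorem~\ref{tree} and Lemma~\ref{items} give our main result after rescaling $\delta$.

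\begin{theorem}\label{main}
Fix $d\ge2$ and $\delta>0$. For any $0<\eps\le1/2$, a cluster quadtree stores $n$ points of $\R^d$ in $O(n)$ space, answers approximate range queries with error $\eps$ in $O(\log n+\eps^{-\gamma(d+1)-\delta}+k)$ worst-case time, and supports insertions and deletions in $O(\log n+\eps^{-\delta})$ amortized time.
\end{theorem}

For halfspaces with absolute error $\eps$ in the unit cube, no lifting is needed. We store the centers of the nonempty boxes of a grid of side $\Theta(\eps)$ in one cluster tree, and query it with a suitably shifted and scaled signed distance. The query time is $O(\eps^{-\gamma(d)-\delta}+k)$.

\section{Lower Bounds}\label{sec-lower}
In the pointer-machine model, a structure is a directed graph of out-degree two in which each node stores at most one point. A query explores the graph from a root, and must reach a copy of every point it reports. Only the number of visited nodes is charged. Our hard queries will have no points in their error zones, so their outputs are forced. We use a special case of the framework of Chazelle and Rosenberg~\cite{cr}.

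\begin{lemma}\label{pointer}
Suppose that some queries have output sizes $k_i\ge2$, that the $i$-th visits $O(k_i)$ nodes, and that any two points occur together in $O(1)$ outputs. Then the structure has $\Omega(\sum_ik_i)$ nodes.
\end{lemma}
\begin{proof}
List the output of the $i$-th query along an Euler tour of its exploration tree. At least half of the consecutive pairs are at distance $O(1)$ in this tree, so both points of such a pair can be reached in $O(1)$ steps from a common node. A node can serve only $O(1)$ pairs of points in this way, and each pair is counted by $O(1)$ queries.
\end{proof}

\subsection{A Prescribed Error}
Like the construction in~\cite{ac}, ours starts from incidences in an integer grid. We make the incident hyperplanes supporting ones by squaring polynomials in one variable, as is done for cyclic polytopes. This adds very few dimensions.

\begin{theorem}\label{lower}
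Let $\gamma^-(d)>0$ and $\sigma\ge1$. For every $\eps$ there is a set of $n\le\eps^{-d/2}$ points in $\R^d$ for which any structure of size $\sigma n$ that answers approximate ball queries in $O(T+k)$ time, with $T\ge1$, has
\[
T=\Omega\bigl(\eps^{-\gamma^-(d)}/\sigma^{O(1)}\bigr).
\]
The same holds for halfspaces with absolute error $\eps$. For balls in $\R^4$, it holds with exponent $1/2$.
\end{theorem}
\begin{proof}
Let $a$ attain the maximum in $\gamma(d)$, and put $E=d+1-2a$ and $j=\lceil E/a\rceil$. Then $E-j=2\gamma^-(d)$. Write $E=e_1+\dots+e_j$ with $1\le e_i\le a$. Let $K$ be an integer that is a large constant multiple of $\sigma$, and let $t=\lfloor\eps^{-1/2}K^{-C}\rfloor$ for a large constant $C$. The bound is trivial unless $t\ge2$.

Consider the $n=t^E$ tuples $p=(p_1,\dots,p_j)$ in which $p_i$ is a polynomial of degree less than $e_i$ with coefficients in $\{0,\dots,t-1\}$. Represent $p$ by the $E$ coefficients of $p/t$, followed by the $2a-1$ coefficients of $\sum_ip_i^2/t^2$. This is a point in a bounded region of $\R^d$. For $s\in\{1,\dots,K\}$ and a value $c\in\mathbf Z^j$ taken by $p(s)$, the function
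\[
f(p)=|p(s)-c|^2/t^2
\]
is affine in these coordinates, and its gradient has length at most $K^{O(1)}$. At each data point it is either $0$ or at least $t^{-2}$. So the halfspace $f\le0$ contains exactly the tuples with $p(s)=c$, and all others are at distance at least $K^{-O(1)}t^{-2}$ from it. This exceeds $\eps$, even after we scale the points into the unit cube.

For each $s$, these outputs partition the points into at most $G=(aK^at)^j$ classes. The classes of size at least $n/(2G)$ hold half of the points. Two distinct tuples agree at fewer than $a$ values of $s$. If $\max(T,2)\le n/(2G)$, then Lemma~\ref{pointer}, applied to the large classes, shows that the size is $\Omega(Kn)$, which exceeds $\sigma n$. Hence $T=\Omega(t^{E-j}K^{-O(1)})$, as claimed.

We obtain balls by an inversion. Let $o$ be the point whose coordinate for the constant term of $\sum_ip_i^2/t^2$ is $1$, and whose other coordinates are $0$. It is not a data point, and $f(o)\ge1$ for all our queries. Move the origin to $o$, and write $f(x)=b+\langle g,x\rangle$ with $b\ge1$. Let $x'=x/|x|^2$, $v=-g/(2b)$, and $r=|v|$. Then
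\[
\frac{|x'-v|^2-r^2}{r^2}=\frac{4b\,f(x)}{|g|^2|x|^2}.
\]
At each data point the right side is either $0$ or at least $K^{-O(1)}t^{-2}$. So the balls $(v,r)$ have the same forced outputs on the inverted points.

For $d=4$, use the $t^2$ polynomials $p(s)=\alpha_0+\alpha_1s$, so that $a=E=2$ and $j=1$. Represent $p$ by the matrix $ww^{\mathsf T}/|w|^2$, where $w=(\alpha_0,\alpha_1,t)$. These points lie on a $4$-sphere in the $5$-dimensional space of symmetric $3\times3$ matrices of trace $1$. The function $f=(p(s)-c)^2/|w|^2=\langle w,(1,s,-c/t)\rangle^2/|w|^2$ is linear in the matrix, and equals $1$ at the point $o=\operatorname{diag}(1,0,0)$ of the sphere. Inversion about $o$ maps the data into a $4$-flat. Intersecting a query ball with this flat does not increase $r$ or change $|x'-v|^2-r^2$, so the argument above applies with $E-j=1$.
\end{proof}

Since $n$ is polynomial in $1/\eps$, an additional $\log n$ term in the query time does not affect this bound for linear space. Taking instead $j=1$ and $E=a=\lfloor(d+1)/3\rfloor$ uses $3a-1\le d$ coordinates. This shows that exact halfspace reporting in dimension $d\ge5$ with linear space needs overhead $\Omega(n^{1-1/\lfloor(d+1)/3\rfloor})$.

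\subsection{An Error Supplied with the Query}
If a single structure must serve all values of $\eps$, then queries at different scales can force it to group the same points in incompatible ways.

\begin{theorem}\label{online}
Let $d\ge4$ and $\gamma(d+1)<\beta<d-3$. To answer approximate range queries on a static set in $O(\log n+\eps^{-\beta}+k)$ time, with $\eps$ given at query time, $\Theta(n\log\log n)$ space is necessary and sufficient on a pointer machine.
\end{theorem}
\begin{proof}
For the upper bound, choose a small $\delta$ and build a cluster quadtree for each $\eps_i=2^{-(1+\delta)^i}$, up to the first one below $n^{-1/\delta}$. There are $O(\log\log n)$ of them. A query uses the largest $\eps_i\le\eps$, which is at least $\eps^{1+\delta}$. If there is none, then $n\le\eps^{-\delta}$ and we scan all the points.

For the lower bound, fix a large integer $M$, let $t_i=2^{M^i}$, and let $L\to\infty$. Let $A_i$ be the set of points of $\mathbf Z^{d-2}$ within distance $\sqrt d$ of the sphere of radius $t_i$ about the origin, so $|A_i|=\Theta(t_i^{d-3})$. Give its members distinct integer labels $\iota_i(\cdot)$ in $[0,t_i^d)$. For each $w\in A_1\times\dots\times A_L$, create the point
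\[
x(w)=(u,\phi,\phi^2)\in\R^d,\qquad u=\sum_{l=1}^Lt_{l-1}^2w_l,\qquad\phi=\sum_{l=1}^Lt_l^{-2d}\iota_l(w_l).
\]
Here $\log n=\Theta(M^L)$. For $i\ge L/2$, an \emph{$i$-group} is a set of points obtained by varying $w_i$ and fixing all other entries of $w$. We show that every $i$-group is the forced output of a query.

Let $w^0$ be a member of the group. Put $\phi_0=\phi(w^0)$, $u_0=u(w^0)-t_{i-1}^2w_i^0$, and $x^0=(u_0,\phi_0,\phi_0^2)$. Let $g=t_{i-1}^{-2d}$, $\Delta=t_{i-1}^2t_i$, and $\zeta=g^2/(t_{i-1}^3\Delta)$, and define
\[
F(x)=(x_d-2\phi_0x_{d-1}+\phi_0^2)+\zeta\bigl(|x-x^0|^2-\Delta^2\bigr).
\]
At a data point, the first term is $(\phi-\phi_0)^2$. There are two cases.
\begin{itemize}
\item Suppose that $w$ agrees with $w^0$ in all positions after $i$. Then $|u-u_0|=\Delta+O(t_{i-1}^2)$, so the second term of $F$ is $O(g^2/t_{i-1})=o(g^2)$. If $w$ is in the group, then $|\phi-\phi_0|\le t_i^{-d}$ and $F=o(g^2)$. If not, let $l<i$ be the first position where $w$ and $w^0$ differ. Then $|\phi-\phi_0|\ge t_l^{-2d}/2\ge g/2$, and $F\ge g^2/5$.
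\item Suppose that the last position where they differ is $l>i$. Then $|u-u_0|\ge t_{l-1}^2/2\ge2\Delta$, and $F\ge3\zeta\Delta^2\ge g^2$.
\end{itemize}
Completing the square gives $F(x)-g^2/8=\zeta(|x-v|^2-r^2)$, with $r=O(1/\zeta)$. The ball $(v,r)$ contains the group. Every other point has
\[
\frac{|x-v|^2-r^2}{r^2}=\Omega(g^2\zeta)=\Omega\bigl(t_i^{-1-(8d+5)/M}\bigr).
\]
So the group is a forced output for some $\eps$ with $1/\eps=O(t_i^{1+(8d+5)/M})$. If $M$ is large enough, then both $\eps^{-\beta}$ and $\log n$ are $o(|A_i|)$, and this query visits $O(k)$ nodes.

Two points lie together in at most one group, and for each $i$ the $i$-groups partition the point set. Lemma~\ref{pointer} now gives size $\Omega(nL)=\Omega(n\log\log n)$.
\end{proof}

\end{document}
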